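\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,tikz}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Neumann eigenfunctions positive on the boundary]{Neumann eigenfunctions positive on the boundary of regular polygons: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Nigam, Siudeja and Young: every regular polygon with five or more sides has a nonconstant Neumann eigenfunction which is positive on the boundary. One argument covers all these polygons, and it needs neither a computer nor a deformation of the domain. We show that a mixed derivative of the second Neumann eigenfunction of a right triangle has a fixed sign, and then integrate a differential inequality along the shortest side.

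We also shorten the proofs of the companion nonexistence results for equilateral triangles and boxes.
\end{abstract}

\maketitle

\section{Introduction}

We consider the question of which symmetric domains have a nonconstant Neumann eigenfunction with a fixed sign on the boundary. Disks do, because of their radial modes, and Schiffer's conjecture predicts that no other simply connected planar domain has such a mode with \emph{constant} boundary values. Hoffmann-Ostenhof \cite{HO} showed that on a rectangle the boundary values cannot even be strictly positive.

Nigam, Siudeja and Young \cite{NSY} answered the question for the other regular polygons and for boxes. Their work was later published in two parts \cite{S18,NSY20}. We reprove their three theorems, of which the second is the main one.

\begin{theorem}\label{thm:equilateral}
Every nonconstant Neumann eigenfunction of an equilateral triangle takes a \textbf{negative} value on the boundary.
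\end{theorem}

\begin{theorem}\label{thm:regular}
For each $n\ge5$, the regular $n$-gon has a nonconstant Neumann eigenfunction which is \textbf{positive} at every boundary point.
\end{theorem}

\begin{theorem}\label{thm:boxes}
Every nonconstant Neumann eigenfunction of a box in dimension $d\ge3$ takes a \textbf{negative} value on the boundary.
\end{theorem}

The lines of symmetry cut a regular $n$-gon into $2n$ right triangles. We obtain Theorem~\ref{thm:regular} by reflection from the following estimate.

\begin{theorem}\label{thm:right}
Let $T$ be the triangle with vertices $O=(0,0)$, $A=(a,0)$ and $B=(0,b)$, where $a>b>0$. Let $k^2$, with $k>0$, be its smallest nonzero Neumann eigenvalue. Then $kb<\pi$, and there is an eigenfunction $u$ for $k^2$ such that
\begin{equation}\label{eq:main}
u(0,y)\ \ge\ u(B)\cos^2\frac{k(b-y)}2\ >\ 0,\qquad 0\le y\le b.
\end{equation}
\end{theorem}

\begin{remark}
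The square corresponds to the excluded case $a=b$. There $kb=\pi$, and the eigenfunction $\cos kx-\cos ky$ gives equality in the first inequality of \eqref{eq:main}. It vanishes at $O$, the midpoint of a side of the square.
\end{remark}

In \cite{NSY} the cases $n>6$, $n=6$ and $n=5$ are treated separately, and the pentagon requires validated finite element bounds on twenty auxiliary domains. A proof without a computer follows from the much more general work of Chen, Gui and Yao \cite[Theorem 1.2]{CGY}, who determine which sides the nodal line meets on every non-equilateral triangle. They use the continuity method. To keep the nodal line from passing through a vertex, they analyze the nodal domains of the sum of the eigenfunction and its mirror image. That step in turn uses their solution of a conjecture of Siudeja on the ordering of mixed eigenvalues, as well as isoperimetric inequalities in cones.

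Our proof (Section~\ref{sec:regular}) does not examine the nodal line. We start with an eigenfunction satisfying $u_x\le0\le u_y$. The mixed derivative $u_{xy}$ vanishes on both legs of $T$. On the hypotenuse it satisfies an oblique derivative condition whose right side is nonnegative because $a>b$. One integration by parts then gives $u_{xy}\ge0$, and \eqref{eq:main} follows from an ordinary differential inequality on $OB$.

To our knowledge the sign of $u_{xy}$ and the bound \eqref{eq:main} are new. Monotonicity of $u$ is not: it goes back to Ba\~nuelos and Burdzy \cite{BB} and Atar and Burdzy \cite{AB}. We include a proof of it by the variational method of Rohleder \cite{R}, since the same inequality also serves for $u_{xy}$. An oblique condition on the hypotenuse appears in the work of Gui, Hu, Li and Zhang \cite[Section 2]{GHLZ}, for a first derivative of a torsion function.

For equilateral triangles (Section~\ref{sec:equilateral}) and boxes (Section~\ref{sec:boxes}) we keep the idea from \cite{NSY} of averaging the boundary values against a nonnegative weight. Taking the weight to be a trigonometric polynomial removes the need for symmetrization and for arithmetic information on the spectrum. These two sections and Section~\ref{sec:periodic} are not used in the proof of Theorem~\ref{thm:regular}.

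\section{Definitions and auxiliary results}

A Neumann eigenfunction of a bounded convex domain $D$, with eigenvalue $k^2$, is a nonzero real function $u\in H^1(D)$ such that
\begin{equation}\label{eq:weak}
\int_D\nabla u\cdot\nabla\varphi=k^2\int_D u\varphi\qquad\text{for all }\varphi\in H^1(D).
\end{equation}
Nonconstant eigenfunctions have $k>0$ and mean zero. The smallest nonzero eigenvalue $\mu_2$ is the minimum of the Rayleigh quotient $\int_D|\nabla\varphi|^2/\int_D\varphi^2$ over nonzero functions with mean zero. The minimizers are exactly its eigenfunctions, and we call them \emph{second eigenfunctions}.

\subsection{Regularity on polygons}
The even extension of $u$ across a side solves $\Delta u+k^2u=0$. Hence $u$ is smooth up to the open sides, and two reflections show that it is smooth at a right angle. Near a vertex with angle $\pi/\gamma$, separation of variables in polar coordinates gives the standard expansion $u=\sum_{j\ge0}c_jJ_{j\gamma}(kr)\cos(j\gamma\theta)$, which can be differentiated term by term (see \cite[Section 4]{JM} or \cite[Section 2]{DG}). In particular, for every $m\ge0$,
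\begin{equation}\label{eq:corner}
\big|D^m\big(u-c_0J_0(kr)\big)\big|=O(r^{\gamma-m})\qquad\text{as }r\to0.
\end{equation}
Here $J_0(kr)=1-k^2r^2/4+\cdots$ is a smooth function on the plane.

\subsection{Periodic extensions}\label{sec:periodic}
Let $D$ be an equilateral triangle or a box, with a vertex at the origin, and let $u$ be a nonconstant eigenfunction. Repeated reflections in the faces of $D$ tile the space and extend $u$ to a periodic solution of $\Delta u+k^2u=0$. Thus
\[
u(x)=\sum_{|\xi|=k}c(\xi)e^{i\xi\cdot x},
\]
where only finitely many $c(\xi)$ are nonzero.

Let $H$ be the hyperplane of a face through the origin, with unit normal $\nu$. Both $u$ and $c$ are invariant under reflection in $H$. Write $\langle F\rangle_H$ for the mean value, that is the constant term, of a trigonometric polynomial $F$ on $H$. For $\eta\in H$ we get
\begin{equation}\label{eq:trace}
\langle ue^{-i\eta\cdot x}\rangle_H=
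\begin{cases}
2c\big(\eta\pm\sqrt{k^2-|\eta|^2}\,\nu\big),&|\eta|<k,\\
c(\eta),&|\eta|=k,\\
0,&|\eta|>k,
\end{cases}
\end{equation}
with either choice of sign.

\begin{lemma}\label{lem:weight}
Suppose $u\ge0$ on $\partial D$. Then $\langle uP\rangle_H>0$ for every trigonometric polynomial $P\ge0$ on $H$ which is not identically zero.
\end{lemma}

\begin{proof}
Reflected copies of faces of $D$ cover $H$, so $u\ge0$ on $H$. Some $c(\xi)$ is nonzero, so $u\not\equiv0$ on $H$ by \eqref{eq:trace}. Therefore $uP$ is nonnegative and, by analyticity, not identically zero. Its mean bounds the modulus of each of its coefficients, and hence is positive.
\end{proof}

\section{Equilateral triangles: proof of Theorem~\ref{thm:equilateral}}\label{sec:equilateral}

Suppose $u\ge0$ on the boundary, and place a side through the origin on the horizontal axis $H$. The reflections in the two sides through the origin generate the rotation by $2\pi/3$, so $c$ is invariant under this rotation. With $q=\sqrt3\,k/2$, formula \eqref{eq:trace} gives
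\[
\big\langle u\,(1-\cos qx_1)\big\rangle_H=2c(0,k)-c(q,-k/2)-c(-q,-k/2)=0.
\]
This contradicts Lemma~\ref{lem:weight}.\qed

\section{Boxes: proof of Theorem~\ref{thm:boxes}}\label{sec:boxes}

Suppose $u\ge0$ on the boundary of a box with edges along the coordinate axes. Put $m_j=c(ke_j)=c(-ke_j)$. These numbers are real, since $u$ is real. Label the axes so that $m_1$ is the smallest of them, and let $H=\{x_1=0\}$. The frequencies of $\cos kx_2\cos kx_3$ have length $\sqrt2\,k>k$, so \eqref{eq:trace} gives
\[
\big\langle u\,(1-\cos kx_2)(1-\cos kx_3)\big\rangle_H=2m_1-m_2-m_3\le0.
\]
Again this contradicts Lemma~\ref{lem:weight}.\qed

\section{Regular polygons: proofs of Theorems~\ref{thm:right} and~\ref{thm:regular}}\label{sec:regular}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=2.3]
\fill[gray!25] (0,0)--(1,0)--(0,0.7265)--cycle;
\draw[shift={(1,0)}] (0:1.236)--(72:1.236)--(144:1.236)--(216:1.236)--(288:1.236)--cycle;
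\draw[thick] (0,0) node[left] {\small $O$}--(1,0) node[right] {\small $A$}--(0,0.7265) node[left] {\small $B$}--cycle;
\node at (0.28,0.22) {\small $T$};
\draw[->] (0.66,0.33)--++(54:0.3) node[right] {\small $\nu$};
\draw[->] (0.66,0.33)--++(144:0.3) node[above] {\small $\tau$};
\end{tikzpicture}
\caption{The triangle $T$ inside a regular pentagon, with the directions $\tau$ and $\nu$.}
\label{fig:T}
\end{figure}

From now on $T=OAB$ and $k^2=\mu_2(T)$ are as in Theorem~\ref{thm:right}; see Figure~\ref{fig:T}. The angles at $A$ and $B$ are acute, so \eqref{eq:corner} holds there with $\gamma>2$. Consequently every second eigenfunction $u$ belongs to $C^2(\overline T)$ and satisfies
\begin{equation}\label{eq:reg}
\nabla u(B)=0,\qquad u_{xx}(B)=-\frac{k^2}2u(B),\qquad |D^3u|\le Cr^{-\delta},
\end{equation}
where $0<\delta<1$ and $r$ is the distance to $\{A,B\}$.

\subsection{A monotone eigenfunction}

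\begin{lemma}\label{lem:k}
We have $kb<\pi$. Moreover, $\int_T|\nabla\psi|^2>k^2\int_T\psi^2$ for all nonzero $\psi\in H^1_0(T)$.
\end{lemma}

\begin{proof}
On the isosceles triangle $\{x,y>0,\ x+y<b\}$ the function $\cos(\pi x/b)-\cos(\pi y/b)$ is a Neumann eigenfunction with eigenvalue $\pi^2/b^2$. Stretching it horizontally by the factor $a/b>1$ gives a function on $T$ with mean zero and a strictly smaller Rayleigh quotient. Hence $k<\pi/b$. Vertical sections of $T$ have length at most $b$, so the one-dimensional Poincar\'e inequality gives $\int_T\psi_y^2\ge(\pi/b)^2\int_T\psi^2$.
\end{proof}

Call a vector field $V=(V_1,V_2)\in H^1(T;\mathbb R^2)$ \emph{tangent} if its normal component vanishes on $\partial T$. Put
\[
E(V)=\int_T(\dv V)^2+(\curl V)^2,\qquad\text{where }\curl V=\partial_xV_2-\partial_yV_1.
\]
The next two lemmas are special cases of results of Rohleder \cite{R}.

\begin{lemma}\label{lem:field}
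Suppose $V\ne0$ is tangent and $E(V)\le k^2\int_T|V|^2$. Then $V$ is the gradient of a second eigenfunction.
\end{lemma}

\begin{proof}
Let $\psi\in H^1_0(T)$ solve $\Delta\psi=\curl V$, and write $\nabla^\perp\psi=(-\psi_y,\psi_x)$. The field $V-\nabla^\perp\psi$ has zero curl, so $V=\nabla\varphi+\nabla^\perp\psi$ for some $\varphi\in H^1(T)$ with mean zero. The two summands are orthogonal in $L^2$, because $\psi\in H^1_0(T)$. Integration by parts and the Cauchy--Schwarz inequality give, with $L^2$ norms,
\[
\|V\|^2=-\int_T(\varphi\dv V+\psi\curl V)\le\big(\|\varphi\|^2+\|\psi\|^2\big)^{1/2}\,k\|V\|.
\]
Therefore
\[
\|\nabla\varphi\|^2+\|\nabla\psi\|^2=\|V\|^2\le k^2\|\varphi\|^2+k^2\|\psi\|^2 .
\]
Since $\|\nabla\varphi\|\ge k\|\varphi\|$, Lemma~\ref{lem:k} forces $\psi=0$. Then $\varphi$ minimizes the Rayleigh quotient.
\end{proof}

\begin{lemma}\label{lem:monotone}
There is a second eigenfunction $u$ with $u_x\le0\le u_y$ on $\overline T$.
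\end{lemma}

\begin{proof}
For a Lipschitz tangent field $V$, Stokes' theorem gives
\[
E(V)-\int_T|DV|^2=2\int_T\det DV=\int_{\partial T}(V_1\,dV_2-V_2\,dV_1)=0,
\]
since on each side $V$ is a scalar function times a fixed vector.

Take any second eigenfunction $h$ and let $W=(-|h_x|,|h_y|)$. The Neumann condition reads $h_x=0$ on $OB$, $h_y=0$ on $OA$, and $bh_x+ah_y=0$ on $AB$. So both $\nabla h$ and $W$ are Lipschitz tangent fields. As $|DW|=|D^2h|$ almost everywhere,
\[
E(W)=E(\nabla h)=k^4\int_Th^2=k^2\int_T|W|^2 .
\]
By Lemma~\ref{lem:field}, $W=\nabla u$ for a second eigenfunction $u$.
\end{proof}

We fix this $u$ for the rest of the paper. It is largest at $B$ and has mean zero, so $u(B)>0$.

\subsection{The mixed derivative}

\begin{lemma}\label{lem:mixed}
We have $u_{xy}\ge0$ on $T$.
\end{lemma}

\begin{proof}
The function $v=u_{xy}$ is continuous on $\overline T$ and solves $\Delta v+k^2v=0$. Differentiating the Neumann condition along the legs shows that $v=0$ on $OA$ and $OB$, including the endpoints by continuity.

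Let $\alpha<\pi/4$ be the angle at $A$. The constant vectors $\tau=(-\cos\alpha,\sin\alpha)$ and $\nu=(\sin\alpha,\cos\alpha)$ are a unit tangent and the outer unit normal of $AB$. Note that $u_\tau\ge0$ by Lemma~\ref{lem:monotone}. Since
\[
\partial_x=-\cos\alpha\,\partial_\tau+\sin\alpha\,\partial_\nu,\qquad
\partial_y=\sin\alpha\,\partial_\tau+\cos\alpha\,\partial_\nu,\qquad
u_{\tau\tau}=-u_{\nu\nu}-k^2u,
\]
we have throughout $T$
\[
v=\sin2\alpha\,\Big(u_{\nu\nu}+\frac{k^2}2u\Big)-\cos2\alpha\;u_{\tau\nu}.
\]
The function $u$ extends evenly across the open side $AB$, so its derivatives of odd order in $\nu$ vanish there. Hence on this side
\[
v_\nu=-\cos2\alpha\;u_{\tau\nu\nu},\qquad
v_\tau=\sin2\alpha\,\Big(u_{\tau\nu\nu}+\frac{k^2}2u_\tau\Big).
\]
Eliminating the third derivative yields
\begin{equation}\label{eq:oblique}
v_\nu+\cot2\alpha\;v_\tau=\frac{k^2}2\cos2\alpha\;u_\tau\ge0\qquad\text{on the open side }AB.
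\end{equation}

Let $w=\min(v,0)$. It vanishes on the legs, and it belongs to $H^1(T)$ by \eqref{eq:reg}. Green's formula, \eqref{eq:oblique} and $w\le0$ give
\begin{equation}\label{eq:energy}
\int_T\big(|\nabla w|^2-k^2w^2\big)=\int_{AB}wv_\nu
\le-\cot2\alpha\int_{AB}wv_\tau
=-\frac{\cot2\alpha}2\,\big[w^2\big]_A^B=0 .
\end{equation}
To justify Green's formula, first remove disks of radius $\rho$ around $A$ and $B$. By \eqref{eq:reg} the two arcs contribute $O(\rho^{1-\delta})$, and the remaining integrals converge as $\rho\to0$.

The field $V=w\tau$ is tangent, since it vanishes on the legs and is parallel to $AB$. It has $\dv V=w_\tau$ and $\curl V=w_\nu$, so \eqref{eq:energy} says that $E(V)\le k^2\int_T|V|^2$. By Lemma~\ref{lem:field}, $V$ is zero or a gradient, and in either case $w_\nu=0$ in $T$. Every point of $T$ is joined to a leg by a segment parallel to $\nu$. Therefore $w=0$.
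\end{proof}

\begin{remark}
The last paragraph amounts to comparing $\mu_2$ with the first eigenvalue for Dirichlet conditions on the legs. Such comparisons are known for general domains whose Neumann boundary is flat; see Lotoreichik and Rohleder \cite{LR}.
\end{remark}

\subsection{The shortest side}

\begin{proof}[Proof of Theorem~\ref{thm:right}]
The function $u_{xy}$ is nonnegative in $T$ and zero on $OB$. Hence $u_{xxy}(0,y)\ge0$ for $0<y<b$, so $u_{xx}(0,y)\le u_{xx}(B)$. Put $M=u(B)>0$ and $f(t)=u(0,b-t)$ for $0\le t\le b$. By \eqref{eq:reg} we have $f(0)=M$, $f'(0)=0$ and
\[
f''(t)+k^2f(t)=-u_{xx}(0,b-t)\ge-u_{xx}(B)=\frac{k^2M}2 .
\]
Since $kb<\pi$ by Lemma~\ref{lem:k}, the sine in the variation of constants formula is nonnegative, and
\begin{align*}
f(t)&=M\cos kt+\frac1k\int_0^t\sin\big(k(t-s)\big)\,\big(f''(s)+k^2f(s)\big)\,ds\\
&\ge M\cos kt+\frac M2(1-\cos kt)=M\cos^2\frac{kt}2>0 .\qedhere
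\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
Let $A$ be the center of the polygon, $O$ the midpoint of a side, and $B$ an endpoint of that side. For $n\ge5$ we have $|OB|/|OA|=\tan(\pi/n)<1$, so Theorem~\ref{thm:right} applies to $T=OAB$. Extend $u$ so that it is invariant under all symmetries of the polygon. The extension is Lipschitz and nonconstant. Summing \eqref{eq:weak} over the $2n$ copies of $T$ shows that it is a Neumann eigenfunction. The boundary of the polygon consists of copies of the closed segment $OB$, on which $u>0$.
\end{proof}

\end{document}
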